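\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{epigraph}
\usepackage{tikz-cd}
\usepackage{hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{oss}[thm]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\supp}{supp}

\title{\bf The existence of Lehmer codes for Coxeter groups and Bruhat intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-4em}
\epigraph{Madamina, il catalogo \`e questo.}{Lorenzo Da Ponte, \emph{Don Giovanni}}

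\begin{abstract}
We prove that a lower Bruhat interval of a finite Coxeter group, or of an affine symmetric group, has a Lehmer code if and only if it is rank-symmetric and contains no standard parabolic subgroup of type $E_6$, $F_4$ or $H_4$. This settles type $E$, the case of a conjecture of Billey, Fan and Losonczy which remained to be classified. We show that every Lehmer code restricts to every standard parabolic subgroup, which reduces all the obstructions to three known ones. The irreducible Coxeter groups with a Lehmer code turn out to be those of types $A_n$, $B_n$, $D_n$, $H_3$, $I_2(m)$ and $\widetilde A_n$. We also determine the Coxeter groups in which the Poincar\'e polynomial of every lower interval is the $h$-polynomial of a vertex-decomposable complex.
\end{abstract}

\section{Introduction}

This paper decides which irreducible Coxeter groups have a \emph{Lehmer code} and, for finite groups and affine symmetric groups, which lower Bruhat intervals have one. A Lehmer code for an interval $[e,w]$ is a rank-preserving bijection onto a product of chains whose inverse is order preserving, see Definition \ref{def code}. Bolognini and Sentinelli \cite{BS} constructed such codes for the whole group in types $A_n$, $B_n$, $D_n$, $H_3$ and $I_2(m)$. From them they obtained, for every lower interval, a vertex-decomposable \emph{Lehmer complex} whose $h$-polynomial is the Poincar\'e polynomial $h_w(q)$ of the interval. They left the other finite types as an open problem.

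If $[e,w]$ has a Lehmer code then $h_w(q)$ is palindromic, i.e.\ $w$ is \emph{rationally smooth}. Billey, Fan and Losonczy \cite{BFL} conjectured the converse for finite Weyl groups, and it holds in types $A_n$ and $B_n$ by the work of Gasharov \cite{Gas} and Billey \cite{Bil}. Bishop, Mili\'cevi\'c and Thomas \cite{BMT} found by computer that it fails for the longest elements of $E_6$, $F_4$ and $H_4$; type $F_4$ was treated independently by Sentinelli and Zatti \cite{SZ}. Then Gaetz and Gao \cite[Theorem 1.8]{GG} classified the intervals with a Lehmer code in all finite types except $E$, for which they suggested further computations. In Theorem \ref{main} we complete the classification and extend it to affine type $A$. If every irreducible component of $(W,S)$ is finite or of type $\widetilde A$, then
$$
[e,w] \text{ has a Lehmer code} \iff
\left\{\begin{array}{l} w \text{ is rationally smooth, and}\\ w_0(J)\not\leq w \text{ for all $J\subseteq S$ of type $E_6$, $F_4$ or $H_4$.}\end{array}\right.
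$$

The necessity of the condition is proved in Section \ref{sec parabolic}. Theorem \ref{restriction} states that a Lehmer code, however it was built, sends each standard parabolic subgroup to a product of chains. Hence $w_0(J)$ obstructs all the elements above it. In particular the groups $E_7$ and $E_8$ have no Lehmer code, which finishes the problem of \cite{BS}. This is stronger than \cite[Theorem B]{BMT}, where the element without a code in these groups is $w_0(J)$ itself.

For the sufficiency, a theorem of Slofstra \cite{Slo} leaves three new intervals in type $E$, up to symmetry. In Section \ref{sec E} we write each of them as a product of chains, by using the type $D$ factorization of \cite{BS} on both sides of a subgroup of type $D_4$. In Section \ref{sec affine} we prove that the affine inversion table is a Lehmer code for $\widetilde A_n$, in the sense introduced for infinite groups in \cite{SZ}. We then construct a Lehmer code for each rationally smooth interval of this group; for $n\leq 2$ this was done in \cite{BMT}. The list of the irreducible Coxeter groups with a Lehmer code is obtained in Theorem \ref{groups}.

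In Section \ref{sec complexes} we find the exact range of validity of the result of \cite{BS} on $h$-polynomials. By Theorem \ref{complexes}, all the polynomials $h_w(q)$ are $h$-polynomials of vertex-decomposable complexes if and only if every component of $(W,S)$ is finite or of type $\widetilde A$. For finite Weyl groups the positive statement goes back to Bj\"orner and Ekedahl \cite[Theorem E]{BE}, who also noticed that it fails in type $\widetilde C_2$.

Our arguments involve no new computer calculation. However, the non-existence statements in finite type rest on the three computations of \cite{BMT}, which we do not reprove.

\section{Notation and preliminaries}

We write $\N_0:=\{0,1,2,\ldots\}$, $[n]:=\{1,\ldots,n\}$ and $[n]_q:=1+q+\cdots+q^{n-1}$. The set $\N_0^k$ has the componentwise order, its unit vectors are $\varepsilon_1,\ldots,\varepsilon_k$, and $|x|:=x_1+\cdots+x_k$.

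\medskip
{\bf Multicomplexes}. A \emph{multicomplex} is a non-empty order ideal $M\subseteq\N_0^k$. It is a \emph{box} if it has a maximum. Its \emph{$f$-polynomial} (or $f$-series) is $\sum_{x\in M}q^{|x|}$, and the sequences of coefficients arising in this way are the \emph{$M$-sequences}. These are the Hilbert functions of standard graded algebras, and Macaulay's theorem characterizes them by inequalities between consecutive terms. The $h$-vector of a pure vertex-decomposable complex is an $M$-sequence; see \cite[Chapters II and III]{Sta}. Conversely, a multicomplex $M$ contained in a box determines a pure vertex-decomposable complex, its \emph{$M$-complex}, whose $h$-polynomial is the $f$-polynomial of $M$; see \cite{BFS} and \cite{BS}.

\medskip
{\bf Coxeter systems}. Our reference is \cite{BB}. Throughout, $(W,S)$ is a Coxeter system with $S$ finite, $\ell$ is its length function and $\leq$ is its Bruhat order. We denote by $\supp(w)$ the set of generators in a reduced word of $w$, and by $D_L(w)$ and $D_R(w)$ the descent sets. For $J\subseteq S$, the minimal representatives of $W/W_J$ and of $W_J\backslash W$ form the sets $W^J$ and ${}^JW$. We put $W_K^J:=W_K\cap W^J$, and $w_0(J)$ is the maximum of $W_J$ when this group is finite.

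For $X\subseteq W$ let $X(q):=\sum_{x\in X}q^{\ell(x)}$, and let $h_w(q):=[e,w](q)$. An element $w$ is \emph{rationally smooth} if $h_w(q)$ is palindromic. By \cite{Car,EW} this is equivalent to the triviality of the Kazhdan--Lusztig polynomial $P_{e,w}$. So, in a reducible group, $w$ is rationally smooth if and only if its components are.

\medskip
{\bf Lehmer codes}. We use the following terminology.

\begin{dfn}\label{def code}
A \emph{multicomplex code} for $X\subseteq W$ is a bijection $L:X\to M$ onto a multicomplex, such that $L^{-1}$ is order preserving and $|L(v)|=\ell(v)$ for all $v\in X$. If $X$ is finite, $L$ is a \emph{Lehmer code} when $M$ is a box. If $X=W$ is infinite, every multicomplex code is called a \emph{Lehmer code}.
\end{dfn}

For a finite group the sides of the box must be the exponents, so this is the notion of \cite{BS}. For intervals it is the one studied in \cite{GG}, called cubulation in \cite{BMT}. For infinite groups it is taken from \cite{SZ}. The existence of a code is preserved by inversion and by automorphisms of the Coxeter graph. We shall use the next two results.

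\begin{thm}[\cite{BMT}, by computer]\label{computer}
The groups of types $E_6$, $F_4$ and $H_4$ have no Lehmer code.
\end{thm}

\begin{thm}[part of {\cite[Theorem 1.8]{GG}}]\label{noncryst}
Let $w$ be a rationally smooth element in type $I_2(m)$, $H_3$ or $H_4$, other than the longest element of $H_4$. Then $[e,w]$ has a Lehmer code.
\end{thm}

{\bf Reduced products}. For finite subsets of $W$ we write $X=X_1*\cdots*X_r$ if multiplication is a bijection $X_1\times\cdots\times X_r\to X$ under which lengths add. This holds as soon as $X=X_1\cdots X_r$ and $X(q)=\prod_i X_i(q)$. Indeed multiplication is then bijective by counting, and no length can drop because the sum of all the lengths is the same on both sides. A \emph{rooted chain} is a saturated chain of the Bruhat order starting at $e$; the length function is a Lehmer code for it.

\begin{lem}\label{product}
If $X=X_1*\cdots*X_r$ and every $X_i$ has a Lehmer code, then $X$ has a Lehmer code.
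\end{lem}
\begin{proof}
Concatenate the codes of the factors. If $u_i\leq v_i$ in $X_i$ for all $i$, then $u_1\cdots u_r\leq v_1\cdots v_r$ by the subword property.
\end{proof}

A factorization $w=vu$ with $v\in W^J$ and $u\in W_J$ is a \emph{Billey--Postnikov (BP) decomposition} if $\supp(v)\cap J\subseteq D_L(u)$. By \cite[Proposition 4.2]{RS1}, see also \cite{BP}, this is equivalent to
\begin{equation}\label{BP}
[e,w]=([e,v]\cap W^J)*[e,u].
\end{equation}
It is a \emph{chain BP decomposition} if moreover $v\neq e$ and $[e,v]\cap W^J$ is a rooted chain.

\section{Lehmer codes and parabolic subgroups}\label{sec parabolic}

The definition of a Lehmer code asks for no compatibility with parabolic subgroups. In this section we show that such a compatibility is automatic.

\begin{lem}\label{two coatoms}
Let $J\subseteq S$. If $w$ covers two distinct elements of $W_J$, then $w\in W_J$.
\end{lem}
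\begin{proof}
Suppose that a letter $s\notin J$ occurs in a fixed reduced word of $w$. Each element covered by $w$ has a reduced word obtained from this one by deleting one letter. If the element lies in $W_J$, the deleted letter must be the only occurrence of $s$. Hence there is at most one such element.
\end{proof}

\begin{thm}\label{restriction}
Let $I$ be an order ideal of $(W,\leq)$, let $L:I\to M\subseteq\N_0^k$ be a multicomplex code and let $J\subseteq S$. For $i\in[k]$ set
$$b_i:=\sup\{r\in\N_0: r\varepsilon_i\in M,\ L^{-1}(r\varepsilon_i)\in W_J\}\in\N_0\cup\{\infty\}.$$
Then
$$L(I\cap W_J)=\{x\in M: x_i\leq b_i \text{ for all } i\in[k]\}.$$
\end{thm}
\begin{proof}
Recall that $W_J$ is an order ideal of $W$. If $v\in I\cap W_J$ and $x=L(v)$, then $L^{-1}(x_i\varepsilon_i)\leq v$. So $L^{-1}(x_i\varepsilon_i)\in W_J$ and $x_i\leq b_i$ for all $i$.

Conversely, let $x\in M$ satisfy $x_i\leq b_i$ for all $i$. We show that $L^{-1}(x)\in W_J$ by induction on $|x|$. If $x$ has at most one non-zero coordinate, this follows from the definition of the $b_i$. Otherwise choose $i\neq j$ with $x_i,x_j>0$. By induction, $L^{-1}(x-\varepsilon_i)$ and $L^{-1}(x-\varepsilon_j)$ lie in $W_J$. They are distinct, and $L^{-1}(x)$ covers both because $L^{-1}$ preserves order and rank. Lemma \ref{two coatoms} gives $L^{-1}(x)\in W_J$.
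\end{proof}

If $M$ is a box, so is the right-hand side in Theorem \ref{restriction}. We deduce the following.

\begin{cor}\label{cor restriction}
A Lehmer code for $[e,w]$ restricts to a Lehmer code for $[e,w]\cap W_J$, for every $J\subseteq S$. In particular, if $[e,w]$ has a Lehmer code, $W_J$ is finite and $w_0(J)\leq w$, then $W_J$ has a Lehmer code.
\end{cor}

Together with Theorem \ref{computer}, this gives our obstruction.

\begin{cor}\label{obstruction}
Let $(W,S)$ be any Coxeter system and let $J\subseteq S$ be of type $E_6$, $F_4$ or $H_4$. If $w\geq w_0(J)$, then $[e,w]$ has no Lehmer code. In particular, the groups of types $E_7$ and $E_8$ have no Lehmer code.
\end{cor}

\begin{oss}
In the language of \cite{BS}, Corollary \ref{cor restriction} shows that $w_0(J)$ is $L$-principal for every $J\subseteq S$ and every Lehmer code $L$ of a finite Coxeter group.
\end{oss}

\section{Lehmer codes for some intervals of type $E$}\label{sec E}

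Let $6\leq k\leq 8$ and let $(W,S)$ be of type $E_k$, with generators as in Figure \ref{fig E}. The set $J:=S\setminus\{t\}$ has type $D_{k-1}$. The set $S_l:=\{t,s_0,\ldots,s_{l-2}\}$ has type $D_5$ for $l=5$, and type $E_l$ for $6\leq l\leq k$.

\begin{figure}[htbp]
\centering
\begin{tikzcd}
& & s_1 \arrow[d,dash] & & & \\
t \arrow[r,dash] & s_0 \arrow[r,dash] & s_2 \arrow[r,dash] & s_3 \arrow[r,dash] & \cdots \arrow[r,dash] & s_{k-2}
\end{tikzcd}
\caption{Coxeter graph of $E_k$.}\label{fig E}
\end{figure}

Let $v_l$ be the maximum of $W_{S_l}^J$, and define
$$w_{kl}:=v_l\,w_0(J),\qquad 5\leq l<k.$$
This is a BP decomposition, so
\begin{equation}\label{wkl}
[e,w_{kl}]=W_{S_l}^J*W_J .
\end{equation}
In particular $[e,w_{kl}]$ contains $W_{S_l}$. These elements matter because of the following theorem of Slofstra, which builds on \cite{Gas,Bil,BP}.

\begin{thm}[{\cite[Theorem 4.3]{Slo}}]\label{slofstra}
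Let $w$ be a rationally smooth element of a finite Weyl group, with $\ell(w)\geq2$. Assume that neither $w$ nor $w^{-1}$ has a chain BP decomposition. Then one of the following holds:
\begin{enumerate}
\item[$\mathrm{1)}$] $w=w_0(K)$, with $K$ of type $D_n$ $(n\geq4)$, $E_6$, $E_7$, $E_8$ or $F_4$;
\item[$\mathrm{2)}$] $w$ or $w^{-1}$ is the element $w_{kl}$ of a standard parabolic subgroup of type $E_k$, with $5\leq l<k\leq8$.
\end{enumerate}
\end{thm}

For $l\geq 6$ the interval $[e,w_{kl}]$ has no Lehmer code, by Corollary \ref{obstruction}. To deal with $l=5$ we recall the construction of \cite{BS} in type $D_m$, $m\geq 4$. Label the generators $s_0,\ldots,s_{m-1}$ as in Figure \ref{fig E}, and consider the rooted chains $X_1:=\{e,s_1\}$ and
\begin{align*}
X_i&:=\{e,s_i,s_is_{i-1},\ldots,s_i\cdots s_1\}\ \cup\ (s_i\cdots s_3)s_0s_2s_1\{e,s_3,\ldots,s_3\cdots s_i\},\\
Y_j&:=\{e,s_0,s_0s_2,\ldots,s_0s_2\cdots s_{j-1}\},
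\end{align*}
for $2\leq i<m$ and $3\leq j\leq m$. Here $X_2=\{e,s_2,s_2s_1,s_0s_2s_1\}$, $|X_i|=2i$ and $|Y_j|=j$. It is proved in \cite{BS} that
\begin{align}
D_m&=X_1*X_2*\cdots*X_{m-1}*Y_m,\label{D1}\\
Y_{m-1}*{}^{\{s_0,\ldots,s_{m-2}\}}D_m&=X_{m-1}*Y_m.\label{D2}
\end{align}
They appear there as equalities of sets; the products are reduced because the Poincar\'e polynomials agree.

We also need three rooted chains of $W_{S_5}$:
\begin{align*}
Y&:=\{e,\,s_1,\,s_2s_1,\,s_0s_2s_1\},\\
Y'&:=Y\cup\{ts_0s_2s_1\},\\
X'&:=\{e,\,t,\,s_0t,\,s_2s_0t,\,s_3s_2s_0t\}\ \cup\ \{e,\,s_0,\,ts_0\}\,s_3s_2s_1s_0t.
\end{align*}

\begin{thm}\label{code E}
Let $6\leq k\leq 8$. Then
$$[e,w_{k5}]=Y'*X'*\{e,s_2\}*X_3*\cdots*X_{k-2}*Y_{k-1}.$$
In particular $[e,w_{k5}]$ and $[e,w_{k5}^{-1}]$ have Lehmer codes.
\end{thm}
\begin{proof}
First we have
\begin{equation}\label{ladder}
X_1*X_2=Y*\{e,s_2\}.
\end{equation}
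Indeed, both sides consist of
$$e,\quad s_1,\quad s_2,\quad s_1s_2,\quad s_2s_1,\quad s_0s_2s_1,\quad s_1s_2s_1=s_2s_1s_2,\quad s_1s_0s_2s_1=s_0s_2s_1s_2 .$$
Next, the assignment $(s_0,s_1,s_2,s_3,s_4)\mapsto(s_1,s_3,s_2,s_0,t)$ is an isomorphism from the Coxeter system $D_5$ onto $(W_{S_5},S_5)$. Followed by inversion, it sends $Y_4$, $Y_5$, $X_4$ and ${}^{\{s_0,\ldots,s_3\}}D_5$ to $Y$, $Y'$, $X'$ and $W_{S_5}^J$, respectively. So \eqref{D2} for $m=5$ becomes
\begin{equation}\label{swap}
W_{S_5}^J*Y=Y'*X'.
\end{equation}
Using \eqref{wkl} and \eqref{D1} with $m=k-1$, then \eqref{ladder}, and then \eqref{swap}, we obtain
\begin{align*}
[e,w_{k5}]&=W_{S_5}^J*X_1*X_2*X_3*\cdots*X_{k-2}*Y_{k-1}\\
&=W_{S_5}^J*Y*\{e,s_2\}*X_3*\cdots*X_{k-2}*Y_{k-1}\\
&=Y'*X'*\{e,s_2\}*X_3*\cdots*X_{k-2}*Y_{k-1}.
\end{align*}
The last assertion follows from Lemma \ref{product}.
\end{proof}

\begin{ex}
In $E_6$ the interval $[e,w_{65}]$ is the product of the two standard parabolic subgroups of type $D_5$. It has $19200$ elements, and Theorem \ref{code E} gives $h_{w_{65}}(q)=[5]_q[8]_q[2]_q[6]_q[8]_q[5]_q$.
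\end{ex}

\section{Lehmer codes in affine type $A$}\label{sec affine}

Let $n\geq2$. In this section $W$ has type $\widetilde A_{n-1}$. We realize it as the group of bijections $w:\Z\to\Z$ such that $w(i+n)=w(i)+n$ for all $i$ and $\sum_{i=1}^n(w(i)-i)=0$; see \cite[Section 8.3]{BB}. The generator $s_i$ exchanges $i+mn$ and $i+1+mn$ for all $m\in\Z$, and its index is read modulo $n$. We have $ws_i<w$ if and only if $w(i)>w(i+1)$.

\subsection{A Lehmer code for type $\widetilde A_{n-1}$}

For $w\in W$ and $i\in\Z$ define
$$L(w)_i:=|\{j<i: w(j)>w(i)\}|.$$
This number depends only on $i$ modulo $n$, so we regard $L(w)$ as an element of $\N_0^n$. Up to a symmetry, $L$ is the affine inversion table of Bj\"orner and Brenti \cite{BB2}, who determined its image; a closely related description by reduced words is due to Denton \cite{Den}. We include the short proof of bijectivity, since we need the following rule, which is immediate from the definition:
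\begin{equation}\label{rule}
\begin{minipage}{0.86\textwidth}
$w(i)<w(i+1)$ if and only if $L(w)_i\geq L(w)_{i+1}$. In this case $L(ws_i)$ is obtained from $L(w)$ by replacing the entries $(a,b)$ in positions $i,i+1$ with $(b,a+1)$.
\end{minipage}
\end{equation}

\begin{thm}\label{affine code}
The function $L$ is a Lehmer code for $W$, with image $Z_n:=\{x\in\N_0^n:\min_i x_i=0\}$.
\end{thm}
\begin{proof}
If $w(i)=\max\{w(1),\ldots,w(n)\}$ then $L(w)_i=0$, so $L(W)\subseteq Z_n$. Clearly $L(w)=0$ if and only if $w=e$. Let $0\neq x\in Z_n$. There is an index $i$, modulo $n$, with $x_i<x_{i+1}$. Replacing $(x_i,x_{i+1})$ with $(x_{i+1}-1,x_i)$ gives $x'\in Z_n$ with $|x'|=|x|-1$. By \eqref{rule}, the map $w\mapsto ws_i$ is a bijection from the fibre of $x'$ to the fibre of $x$, and it raises lengths by one. By induction on $|x|$, the function $L$ is a rank-preserving bijection onto $Z_n$.

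It remains to find, whenever $L(w)_i>0$, an element $v<w$ with $L(v)=L(w)-\varepsilon_i$. Put $a:=w(i)$, and let $b=w(j)$ be the least value larger than $a$ in a position $j<i$. The value $b-n$ also occurs to the left of $i$, so $b-n<a$. Hence the intervals $[a+mn,b+mn]$, $m\in\Z$, are pairwise disjoint. Let $\tau$ be the reflection which exchanges $a+mn$ and $b+mn$ for all $m$, and put $v:=\tau w$.

The reflection $\tau$ changes the relative order of two values only if they lie in the same interval, so by periodicity it suffices to look at the values in $[a,b]$. By the choice of $b$, they occur in $w$ in the following order: first $b$, then $a$, then all the others. In $v$ the first two are exchanged. The entry in position $i$ thus loses one larger entry on its left, and the count is unchanged in all the other positions. Therefore $L(v)=L(w)-\varepsilon_i$. Then $\ell(\tau w)<\ell(w)$, and so $v<w$.
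\end{proof}

\subsection{Lehmer codes for twisted spirals}

For $k\geq 1$ let $x_k:=s_{k(n-1)-1}\cdots s_1s_0$ and $z_k:=x_kw_0(S\setminus\{s_0\})$. The \emph{twisted spirals} are the images of the elements $z_k$, $k\geq2$, under the automorphisms of the Coxeter graph. The rationally smooth elements of $W$ were classified by Billey and Crites \cite{BC}. We use their result in the following form, due to Richmond and Slofstra.

\begin{thm}[{\cite[Theorems 1.1, 1.4 and Section 2]{RS2}}]\label{affine smooth}
Let $w\in W$ be rationally smooth, with $\supp(w)=S$, and not a twisted spiral. Then for some $s\in S$ there is a BP decomposition $w=vu$ with respect to $J:=S\setminus\{s\}$ such that $u$ is rationally smooth, $K:=\supp(v)$ is a proper connected subset of $S$ containing $s$, and $v$ is the maximum of $W_K^J$.
\end{thm}

\begin{prop}\label{spiral}
The interval $[e,z_k]$ has a Lehmer code, and $h_{z_k}(q)=[n]_q\prod_{i=1}^{n-1}[k+i]_q$.
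\end{prop}
\begin{proof}
Let $I:=\{w\in W: w(i)\geq1-k\text{ for all }i\geq1\}$. This is an order ideal of $W$. Indeed, if $v<w$ differ by a reflection, then for every $i$ either $v(i)\geq w(i)$ or $v(i)=w(j)$ for some $j>i$.

Put $R(w)_i:=|\{j>i:w(j)<w(i)\}|$. The identity $w(i)=i+R(w)_i-L(w)_i$ holds for $w=e$ and is preserved under right multiplication by a generator, so it always holds. If $w\in I$ and $i\in[n]$, then $R(w)_i\leq w(i)+k-1$, whence $L(w)_i\leq k+i-1$. Conversely, these $n$ inequalities give $w(i)\geq i-L(w)_i\geq1-k$ for $i\in [n]$, and hence $w\in I$. So
$$L(I)=\{x\in Z_n: x_i\leq k+i-1\text{ for all } i\in[n]\}.$$

Let $B$ be the box of the tuples $(c_1,\ldots,c_{n-1},r)\in\N_0^n$ with $c_i\leq k+i-1$ and $r\leq n-1$. Writing $j:=n-r$, define
$$\varphi(c_1,\ldots,c_{n-1},r):=(c_1,\ldots,c_{j-1},\,0,\,c_j+1,\ldots,c_{n-1}+1).$$
The index $j$ is recovered as the position of the last zero, so $\varphi$ is a rank-preserving bijection from $B$ to $L(I)$. Raising $c_i$ by one raises one coordinate of $\varphi$. Raising $r$ by one changes the entries in positions $j-1,j$ from $(c_{j-1},0)$ to $(0,c_{j-1}+1)$; by \eqref{rule}, this is a length-increasing multiplication by $s_{j-1}$. By Theorem \ref{affine code}, $L^{-1}\circ\varphi$ is order preserving. Hence $I$ has a Lehmer code with image $B$, and $I=[e,z]$, where $z$ is its only element of length $k(n-1)+\binom n2$.

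It remains to see that $z=z_k$. The product $s_{p+n-2}\cdots s_{p+1}s_p$ sends $p$ to $p+n-1$ and lowers by one each integer not congruent to $p$. So $x_k(i)=i-k$ for $i\in[n-1]$, and $x_k(n)=n+k(n-1)$. It follows that $x_k\in I\cap W^{S\setminus\{s_0\}}$ and $L(x_k)=(k,\ldots,k,0)$. Therefore $z_k$ lies in $I$ and has length $k(n-1)+\binom n2$.
\end{proof}

\subsection{Lehmer codes for the other rationally smooth elements}

We need a fact about the symmetric group $\mathfrak S_n$. It is essentially \cite[Theorem 5.3]{GG}, and we prove the form that we use.

\begin{lem}\label{quotient}
Let $u\in\mathfrak S_n$ be rationally smooth, let $0\leq k\leq n-1$, and assume $K:=\{s_1,\ldots,s_k\}\subseteq D_R(u)$. Then $[e,u]\cap \mathfrak S_n^K$ has a Lehmer code.
\end{lem}
\begin{proof}
We argue by induction on $n$. If $k=n-1$ the set is $\{e\}$, so let $k\leq n-2$. By \cite{Gas}, one of the following cases occurs. In each of them $u'\in\mathfrak S_{n-1}$ is rationally smooth, and the factorization is an instance of \eqref{BP} or of its inverse.
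\begin{enumerate}
\item The values $n,n-1,\ldots,u(n)$ occur in $u$ in decreasing order. Then $[e,u]=C*[e,u']$, where $u'$ is the pattern of $u(1)\ldots u(n-1)$ and $C$ is a rooted chain of minimal representatives of $\mathfrak S_n/\mathfrak S_{n-1}$.
\item We have $n=u(d)>u(d+1)>\cdots>u(n)$ for some $d$. Then $[e,u]=[e,u']*C$, where $u'$ is obtained by erasing the value $n$ and $C=\{e,s_{n-1},\ldots,s_{n-1}\cdots s_d\}$.
\end{enumerate}
In the first case $K\subseteq D_R(u')$ and $[e,u]\cap \mathfrak S_n^K=C*([e,u']\cap \mathfrak S_{n-1}^K)$. In the second case we may assume $d>1$, since otherwise $u$ is the longest element and the first case applies. As $u(1)>\cdots>u(k+1)$, we have $d\geq k+2$. Thus $K\subseteq D_R(u')$, the elements of $C$ fix $1,\ldots,k+1$, and $[e,u]\cap \mathfrak S_n^K=([e,u']\cap \mathfrak S_{n-1}^K)*C$. In both cases we conclude by induction and Lemma \ref{product}.
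\end{proof}

\begin{thm}\label{affine intervals}
If $w\in W$ is rationally smooth, then $[e,w]$ has a Lehmer code.
\end{thm}
\begin{proof}
If $\supp(w)\neq S$, then $w$ lies in a standard parabolic subgroup isomorphic to $\mathfrak S_n$, and Lemma \ref{quotient} with $k=0$ applies. Twisted spirals are covered by Proposition \ref{spiral}. In the remaining case, take $s$, $J$, $K$ and $w=vu$ as in Theorem \ref{affine smooth}.

The graph on $K$ is a path. Let $K_1$ and $K_2$ be its parts, possibly empty, on the two sides of $s$. The groups $W_{K_1}$ and $W_{K_2}$ commute, so $W_K^J*W_{K_1}=W_K^{K_2}$. Since $K_1\subseteq D_L(u)$, the interval $[e,u]$ is a union of cosets $W_{K_1}x$. Then \eqref{BP} gives
$$[e,w]=W_K^J*W_{K_1}*([e,u]\cap{}^{K_1}W)=W_K^{K_2}*([e,u]\cap{}^{K_1}W).$$

The set $K_2$ is a segment at one end of the path $K$. Enlarge it one vertex at a time to get paths $K_2=P_0\subset P_1\subset\cdots\subset P_r=K$. Then $W_K^{K_2}=W_{P_r}^{P_{r-1}}*\cdots*W_{P_1}^{P_0}$ is a reduced product of rooted chains. The set $K_1$ is a segment at one end of the path $J$. So $[e,u]\cap{}^{K_1}W$ has a Lehmer code, by Lemma \ref{quotient} applied to $u^{-1}\in W_J\simeq\mathfrak S_n$. Lemma \ref{product} ends the proof.
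\end{proof}

\section{The classification}\label{sec main}

We can now prove the main result.

\begin{thm}\label{main}
Let $(W,S)$ be a Coxeter system whose irreducible components are finite or of type $\widetilde A$, and let $w\in W$. The following are equivalent:
\begin{enumerate}
\item[$\mathrm{1)}$] $[e,w]$ has a Lehmer code;
\item[$\mathrm{2)}$] $w$ is rationally smooth, and $w_0(J)\not\leq w$ for every $J\subseteq S$ of type $E_6$, $F_4$ or $H_4$.
\end{enumerate}
\end{thm}
\begin{proof}
$1)\Rightarrow2)$: the polynomial $h_w(q)$ is a product of $q$-analogs, hence palindromic. The second condition is Corollary \ref{obstruction}.

$2)\Rightarrow1)$: condition $2)$ passes to the components of $w$, so by Lemma \ref{product} we may assume that $W$ is irreducible. Type $\widetilde A$ is Theorem \ref{affine intervals}, and types $I_2(m)$, $H_3$ and $H_4$ are Theorem \ref{noncryst}. So let $W$ be a finite Weyl group. We use induction on $\ell(w)$, the case $\ell(w)\leq1$ being trivial.

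Suppose that $w$ or $w^{-1}$ has a chain BP decomposition. Both conditions are invariant under inversion, so we may assume $[e,w]=C*[e,u]$, where $C$ is a rooted chain and $u<w$. The polynomial $h_u(q)=h_w(q)/C(q)$ is palindromic, and hence $u$ satisfies $2)$. We conclude by induction and Lemma \ref{product}.

Otherwise $w$ is in the list of Theorem \ref{slofstra}. The longest elements of types $E_6$, $E_7$, $E_8$ and $F_4$ are excluded by $2)$. So are $w_{kl}$ and $w_{kl}^{-1}$ for $l\geq6$, by \eqref{wkl}. The longest element of type $D_n$ is covered by \eqref{D1}, and the elements $w_{k5}$ and $w_{k5}^{-1}$ by Theorem \ref{code E}.
\end{proof}

The hypothesis on $(W,S)$ cannot be dropped, as the next example shows.

\begin{ex}
In type $\widetilde C_3$, let $J$ and $K$ be the two subsets of $S$ of type $B_3$; their intersection has type $A_2$. Let $v$ be the maximum of $W_K^J$ and $w:=vw_0(J)$. By \eqref{BP},
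$$h_w(q)=\frac{[2]_q[4]_q^2[6]_q^2}{[3]_q},$$
which is palindromic, so $w$ satisfies $2)$. This polynomial vanishes to order two at a primitive sixth root of unity and only to order one at a primitive third root of unity. Hence it is not a product of $q$-analogs, and $[e,w]$ has no Lehmer code.
\end{ex}

To classify whole groups we need a numerical obstruction. Growth rates and the poles of Bott's series were used in a similar way for \cite[Theorem C]{BMT}.

\begin{prop}\label{growth}
Let $(W,S)$ be irreducible and infinite. If the coefficients of $W(q)$ form an $M$-sequence, then $W$ has type $\widetilde A_n$ for some $n\geq 1$.
\end{prop}
\begin{proof}
The series $W(q)$ is the Hilbert series of a standard graded algebra, so it is a rational function whose only pole is $q=1$. In particular $W$ has polynomial growth. Irreducible Coxeter groups which are neither finite nor affine have exponential growth \cite{dlH}, so $W$ is affine.

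Let $e_1\leq\cdots\leq e_n$ be the exponents of the corresponding finite Weyl group. Bott's formula \cite[Theorem 7.1.10]{BB} reads
$$W(q)=\prod_{i=1}^n\frac{[e_i+1]_q}{1-q^{e_i}}.$$
Outside type $A$ we have $e_n\geq3$, and $e_n-1$ is not an exponent. Then $e_n$ divides none of the numbers $e_i+1$, and a primitive $e_n$-th root of unity is a pole of $W(q)$, a contradiction.
\end{proof}

\begin{thm}\label{groups}
An irreducible Coxeter group of finite rank has a Lehmer code if and only if it has type $A_n$, $B_n$, $D_n$, $H_3$, $I_2(m)$ or $\widetilde A_n$. A finite Coxeter group has a Lehmer code if and only if none of its components has type $E_6$, $E_7$, $E_8$, $F_4$ or $H_4$.
\end{thm}
\begin{proof}
For finite groups apply Theorem \ref{main} to the longest element. For infinite groups combine Theorem \ref{affine code} with Proposition \ref{growth}.
\end{proof}

\section{Lehmer complexes of lower Bruhat intervals}\label{sec complexes}

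If $L$ is a Lehmer code for $W$, the sets $L([e,w])$ are multicomplexes which increase with $w$, and their $M$-complexes are the Lehmer complexes of \cite{BS}. Theorem \ref{affine code} thus defines an explicit Lehmer complex for every lower interval of an affine symmetric group. The last result determines when an increasing family of this kind exists, whether or not it comes from a code.

\begin{thm}\label{complexes}
For a Coxeter system $(W,S)$ the following are equivalent:
\begin{enumerate}
\item[$\mathrm{1)}$] every irreducible component of $(W,S)$ is finite or of type $\widetilde A$;
\item[$\mathrm{2)}$] there are multicomplexes $M_w\subseteq\N_0^{|S|}$, $w\in W$, such that $M_w$ has $f$-polynomial $h_w(q)$ and $M_u\subseteq M_w$ whenever $u\leq w$;
\item[$\mathrm{3)}$] for all $w\in W$, $h_w(q)$ is the $h$-polynomial of a pure vertex-decomposable complex;
\item[$\mathrm{4)}$] for all $w\in W$, the coefficients of $h_w(q)$ form an $M$-sequence.
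\end{enumerate}
\end{thm}
\begin{proof}
$1)\Rightarrow2)$: by taking Cartesian products we may assume that $W$ is irreducible. In type $\widetilde A$, set $M_w:=L([e,w])$, with $L$ as in Theorem \ref{affine code}.

For finite $W$ of rank $n$ we follow the argument of \cite[Theorem E]{BE}, with the coinvariant algebra in place of cohomology. This algebra is a quotient of $\mathbb R[y_1,\ldots,y_n]$. It has a homogeneous basis $\{\sigma_v:v\in W\}$, with $\deg \sigma_v=\ell(v)$, such that the product of $\sigma_v$ by a linear form is a linear combination of the $\sigma_u$ with $u$ covering $v$. This holds in the non-crystallographic types too, see \cite[Chapter IV]{Hil} and \cite{RWY}. Hence the span of $\{\sigma_v:v\not\leq w\}$ is an ideal. Let $\mathfrak a_w$ be its preimage in $\mathbb R[y_1,\ldots,y_n]$. The quotient by $\mathfrak a_w$ has Hilbert series $h_w(q)$, and $\mathfrak a_w\subseteq\mathfrak a_u$ when $u\leq w$. Fix a monomial order, and let $M_w$ be the set of exponent vectors of the monomials outside the initial ideal of $\mathfrak a_w$. These multicomplexes satisfy $2)$.

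$2)\Rightarrow3)$: take the $M$-complex of $M_w$ with respect to any box containing it.

$3)\Rightarrow4)$: this was recalled in Section 2.

$4)\Rightarrow1)$: condition $4)$ passes to components, so assume that $W$ is irreducible and infinite. The Bruhat order is directed \cite[Proposition 2.2.9]{BB}. So for each $r$ there is an element $w$ such that $h_w(q)$ and $W(q)$ agree up to degree $r$. The coefficients of $W(q)$ therefore satisfy Macaulay's inequalities, and Proposition \ref{growth} applies.
\end{proof}

\begin{oss}
Let $W$ be finite, with exponents $e_1,\ldots,e_n$. The ideal $\mathfrak a_w$ contains a regular sequence of degrees $e_i+1$. A proof of the Eisenbud--Green--Harris conjecture in characteristic zero is announced in the preprint \cite{OAI}. Granting it, there is a multicomplex with $f$-polynomial $h_w(q)$ inside the box $\prod_i\{0,\ldots,e_i\}$. Its $M$-complex is then a subcomplex of the Lehmer complex of the whole group defined in \cite{BS}, also in types $E$, $F_4$ and $H_4$. None of our results depends on that preprint.
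\end{oss}

\begin{oss}
We have not decided whether the groups $E_6$, $E_7$, $E_8$, $F_4$ and $H_4$ have a multicomplex code whose image is not a box. For $F_4$ this question is asked in \cite{SZ}. By Theorem \ref{restriction}, a negative answer for $E_6$ would imply a negative answer for $E_7$ and $E_8$.
\end{oss}

\end{document}
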